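\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \medbreak}
\newtheorem{theorem}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\mathrm{tr}}

\title{The Pure EH-Property and the Erd\H{o}s-Hajnal Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the directed Erd\H{o}s-Hajnal Conjecture, forbidding any fixed subtournament forces a transitive subtournament of polynomial size. Choromanski gave a sufficient condition for this, the strong EH-property, and used it to combine tournaments satisfying the Conjecture into larger ones. We give a condition that is both necessary and sufficient, the \textit{pure EH-property}. It asks only for polynomially large disjoint sets such that between any two of them almost all edges go the same way. The tournament formed by these majority directions may be arbitrary. The same holds for undirected graphs, where such an implication was previously known only under additional hypotheses on the forbidden graph. As an application we show that a two-colourable tournament can be glued to any vertex of any tournament satisfying the Conjecture, and the result still satisfies it. This is a common generalization of two theorems of Nguyen, Scott and Seymour, and it gives infinitely many prime tournaments that cannot be obtained from those theorems and substitution. The Conjecture itself remains open.
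\end{abstract}

\noindent{\bf Keywords:} the Erd\H{o}s-Hajnal Conjecture, tournaments, pure blockades, iterative sparsification, the Milliken-Taylor theorem

\section{Introduction}

All graphs and tournaments are finite. We write $|T|$ for the number of vertices of $T$, $T|X$ for the subtournament induced on $X$, and $[n]$ for $\{1,\dots,n\}$. We write $u\to v$ if $(u,v)$ is an edge. The largest size of a transitive set in $T$ is $\tr(T)$. For disjoint nonempty sets $A,B$, let $d(A,B)$ be the proportion of pairs $(u,v)\in A\times B$ with $u\to v$. If $d(A,B)=1$, then $A$ is \textit{complete to} $B$ and $B$ is \textit{complete from} $A$. A vertex outside $B$ is \textit{mixed} on $B$ if it has both an in-neighbour and an out-neighbour in $B$.

Given an ordering of $V(T)$, an edge is \textit{backward} if it goes from a later vertex to an earlier one. These edges form the \textit{graph of backward edges}. A tournament is \textit{two-colourable} if its vertex set is the union of two transitive sets. A set is \textit{homogeneous} if no vertex is mixed on it, and $T$ is \textit{prime} if it has no homogeneous set $M$ with $1<|M|<|T|$. To \textit{substitute} $F_2$ for a vertex of $F_1$ is to replace that vertex by a homogeneous set inducing $F_2$.

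A tournament is $\F$-\textit{free} if it has no subtournament isomorphic to a member of the family $\F$. A class is \textit{hereditary} if it is closed under isomorphism and under taking subtournaments. It has the \textit{EH-property} if there is $\gamma>0$ such that $\tr(T)\ge |T|^{\gamma}$ for all its members $T$. A tournament $H$ has the EH-property if the class of $H$-free tournaments does. Erd\H{o}s and Hajnal \cite{eh} conjectured that graphs with a forbidden induced subgraph have cliques or stable sets of polynomial size. Alon, Pach and Solymosi \cite{aps} showed that this is equivalent to the following.

\begin{theorem}\label{conj}
{\bf Conjecture.} Every tournament has the EH-property.
\end{theorem}

They also showed that substitution preserves the EH-property, so the prime tournaments are the ones that matter. Berger, Choromanski and Chudnovsky \cite{bcc} proved the Conjecture for galaxies. Choromanski \cite{chor} isolated a sufficient condition, the strong EH-property, and showed that it is preserved by a product operation. This gave further infinite families and all six-vertex tournaments but one, called $H_D$ (see also \cite{bcc6}).

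The strongest later results that we know of are due to Nguyen, Scott and Seymour. They proved the Conjecture for tournaments built by substitution and by adding vertices of in-degree or out-degree at most one \cite{nss4}. They also proved it for all two-colourable tournaments \cite{nss6}. The second result covers $H_D$ and the explicit families of \cite{chor}, since each of these has an ordering whose backward edges form a forest.

The method of \cite{chor} looks for two large sets, one complete to the other. More recent proofs look for many sets, with either direction allowed between any two of them. A \textit{blockade} is a sequence $(B_1,\dots,B_k)$ of disjoint nonempty sets of vertices, called \textit{blocks}. Its \textit{length} is $k$ and its \textit{width} is $\min_i|B_i|$. It is $\lambda$-\textit{pure} if there is a tournament on $[k]$, its \textit{pattern}, such that $d(B_i,B_j)\ge 1-\lambda$ whenever $i\to j$. Nothing is assumed about the pattern.

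We say that a hereditary class $\C$ has the \textit{pure EH-property} if there is an integer $\beta\ge1$ such that the following holds:

\begin{itemize}
\item for every $\lambda\in(0,\frac12]$, every $T\in\C$ with $|T|\ge2$ has a $\lambda$-pure blockade of some length $k$, where $2\le k\le 1/\lambda$, and of width at least $|T|/k^{\beta}$.
\end{itemize}

Two sets of linear size, one complete to the other, are the case $k=2$. Our main result is the following.

\begin{theorem}\label{main}
A hereditary class of tournaments has the EH-property if and only if it has the pure EH-property.
\end{theorem}

We deduce the undirected analogue as \ref{graphs}. Blockades of this kind are an intermediate step in the proofs of the undirected conjecture for bounded VC-dimension \cite{nss6}, for the five-vertex path \cite{nss7}, for two six-vertex graphs \cite{hjz}, and for all paths \cite{nguyen,hzz}. In each case the final passage from blockades to cliques or stable sets uses special features of the forbidden graphs. For example, the reduction of Huang, Ju and Zhou \cite{hjz} needs a forbidden graph that is ``leaf-reducible'' and ``wonderful''. For an arbitrary forbidden graph, only a weaker, subpolynomial bound was known to follow (see \cite[Section 2.3]{nguyen} and \cite{fps}). Theorem \ref{main} needs no such hypothesis.

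Our main application is a new way of combining tournaments. In contrast to the product of \cite{chor}, it asks nothing of the first factor beyond the EH-property.

\begin{theorem}\label{glue}
Let $J$ be a tournament with the EH-property and let $r\in V(J)$. Let $K$ be a tournament, disjoint from $J$, whose vertex set is partitioned into two transitive sets $U$ and $U'$. Form $H$ from $J$ and $K$ by making $V(J)$ complete to $V(K)$ and then reversing all edges between $r$ and $U$. Then $H$ has the EH-property.
\end{theorem}

We say that $H$ is obtained by \textit{gluing} $(K,U)$ to $J$ at $r$. The same statement holds with all edges reversed. The case $|J|=1$ gives the theorem on two-colourable tournaments. The case $|K|=1$ adds a vertex of out-degree at most one. In \ref{new} we exhibit infinitely many prime tournaments that are covered by \ref{glue} but not by any combination of these two special cases with substitution.

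Several ingredients come from earlier work. Iterative sparsification was introduced in \cite{nss4}, and our \ref{lifting} is modelled on the inductive step of \cite{nss6}. Our lifts are a version of the two-labeled lifts of Huang, Zhou and Zhou \cite{hzz}, who also combine them with Ramsey properties of substitution. Other sources are named where they are used. The main new idea is to lift many times. A single lift may contain uncontrolled edges, which is what made special hypotheses necessary. In a long sequence of lifts these edges can be made regular by the Milliken-Taylor theorem, and then used to build any tournament at all.

The rest of the paper is arranged as follows:
\begin{itemize}
\item Section 2 contains lemmas on blockades and sparse sets, and the results that we quote;
\item Section 3 contains the proof of \ref{main};
\item Section 4 contains the proof of \ref{glue}, the new prime tournaments, and the undirected version of \ref{main};
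\item Section 5 says what is left open.
\end{itemize}

\section{Preliminaries}

\subsection{Blockades}

In a $\lambda$-pure blockade, an edge between two blocks is \textit{exceptional} if it goes against the pattern. The blockade is \textit{strongly} $\lambda$-pure if for all $i\ne j$, each vertex of $B_i$ is joined to $B_j$ by at most $\lambda|B_j|$ exceptional edges. A nonempty set $S$ is $y$-\textit{sparse} if it has an ordering with at most $y|S|^2$ backward edges.

We will use two simple observations.

\begin{itemize}
\item[(O1)] A $y$-sparse set $S$ with $|S|\ge k$ contains a $4k^2y$-pure blockade of length $k$ and width at least $|S|/(2k)$. Take $k$ disjoint intervals of size $\lfloor |S|/k\rfloor$.
\item[(O2)] If $2\le |T|\le\lfloor1/\lambda\rfloor^{\beta}$, then $T$ has a blockade as in the definition of the pure EH-property. Take $\min(|T|,\lfloor1/\lambda\rfloor)$ singletons.
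\end{itemize}

\begin{theorem}\label{clean}
Let $(B_1,\dots,B_k)$ be $\lambda$-pure, where $\lambda\le\mu/(4k)$. Then there are sets $B_i'\subseteq B_i$ with $|B_i'|\ge|B_i|/2$ such that $(B_1',\dots,B_k')$ is strongly $\mu$-pure.
\end{theorem}

\Proof
For $j\neq i$, at most $(2\lambda/\mu)|B_i|\le |B_i|/(2k)$ vertices of $B_i$ are joined to $B_j$ by more than $\mu|B_j|/2$ exceptional edges. Delete all such vertices, for all $i$ and $j$.
\bbox

The next lemma lets us prescribe the length. Its proof is the layout argument of \cite{nss7}.

\begin{theorem}\label{long}
Let $\C$ have the pure EH-property. There is an integer $\sigma\ge 1$ such that for every integer $k\ge2$, every $T\in\C$ with $|T|\ge k^{\sigma}$ has a strongly $\frac1{4k}$-pure blockade of length $k$ and width at least $|T|/k^{\sigma}$.
\end{theorem}

\Proof
Put $\sigma=\beta(4\beta+7)+1$, $n=|T|$ and $\lambda=k^{-4\beta-6}$. Since $k^{-6}\le 1/(16k^2)$, by \ref{clean} it is enough to find a $k^{-6}$-pure blockade of length $k$ and width at least $n/k^{\sigma-1}$.

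Starting from the single set $V(T)$, we maintain disjoint sets $A_1,\dots,A_p$ with
$$|A_i|\ge n/k^{2\beta}\quad\mbox{for all } i,\qquad \sum_i|A_i|^{1/\beta}\ge n^{1/\beta}.$$
Suppose that $p<k$. The largest set $A$ has size at least $n/k^{\beta}\ge2$. It therefore contains a $\lambda$-pure blockade of some length $\ell\in[2,1/\lambda]$ and width at least $|A|/\ell^{\beta}$. If $\ell\ge k$, then any $k$ of its blocks will do, as they have size at least $n\lambda^{\beta}/k^{\beta}=n/k^{\sigma-1}$. If $\ell<k$, replace $A$ by these $\ell$ blocks. This increases $p$ and preserves both displayed conditions.

So we may assume that we reach $p\ge k$. Any two of the sets lie in different blocks of one of the $\lambda$-pure blockades that we used. Hence in one of the two directions there are at most $\lambda n^2$ edges between them, and the density in that direction is at most $\lambda k^{4\beta}=k^{-6}$.
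\bbox

\subsection{Substitution and sparse sets}

We need one more observation, which is proved by double counting.

\begin{itemize}
\item[(O3)] Let $n\ge m\ge f$. If a proportion at least $\theta$ of the $m$-subsets of an $n$-set include a member of a given family of $f$-sets, then the family has at least $\theta\binom nf/\binom mf\ge\theta(n/m)^f$ members.
\end{itemize}

A family $\F$ is \textit{good for} a hereditary class $\C$ if the class of $\F$-free members of $\C$ has the EH-property. A tournament $F$ is good if $\{F\}$ is. The one-vertex tournament is trivially good. The argument of \cite{aps} works inside any hereditary class, and we repeat it.

\begin{theorem}\label{subst}
If $F_1$ and $F_2$ are good for $\C$, then so is every tournament $F$ obtained by substituting $F_2$ for a vertex $u$ of $F_1$.
\end{theorem}

\Proof
Let $\gamma$ be an exponent that works for both $F_1$ and $F_2$, and let $f=|F_1|$. Let $T\in\C$ be $F$-free with $n\ge2$ vertices, and put $t=\tr(T)$ and $m=\lfloor t^{1/\gamma}\rfloor+1\le t^{1+1/\gamma}$. Every set of $m$ vertices contains both $F_1$ and $F_2$.

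Suppose that $n\ge m^{f+1}$. By (O3) there are at least $(n/m)^f$ copies of $F_1$. So some embedding of $F_1\setminus u$ extends to an embedding of $F_1$ in at least $n/m^f\ge m$ ways. The possible images of $u$ contain a copy of $F_2$, so $T$ contains $F$, a contradiction. Thus $n\le t^{(1+1/\gamma)(f+1)}$.
\bbox

The next lemma and its proof are essentially due to Buci\'c, Fox and Pham \cite{bfp}. The counting is that of Kleitman and Winston \cite{kw}.

\begin{theorem}\label{container}
Let $\mathcal D$ be a hereditary class with the EH-property. There is an integer $a\ge1$ with the following property. Let $y\in(0,\frac12]$ and $m=\lceil y^{-a}\rceil$. Let $T$ be a tournament with $n\ge m$ vertices in which at least half of the $m$-sets induce members of $\mathcal D$. Then $T$ has a $y$-sparse set of size at least $n/m^3$.
\end{theorem}

\Proof
Let $\gamma\le1$ be an exponent for $\mathcal D$, and put $k=\lfloor m^{\gamma/2}\rfloor$. Choose $a$, depending only on $\gamma$, so large that for all $y$ we have $m\ge17$ and $k\ge 2+6y^{-1}\ln m$.

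Order $V(T)$, and let $\Gamma$ be the graph of backward edges. By the Erd\H{o}s-Szekeres theorem on monotone subsequences, a transitive set of size $t$ includes a clique or a stable set of $\Gamma$ of size at least $\sqrt t$. Reversing the ordering complements $\Gamma$. So we may assume that at least a quarter of the $m$-sets include a stable $k$-set of $\Gamma$. By (O3) there are at least $\frac14(n/m)^k$ stable $k$-sets.

Put $\delta=m^{-3}$, and suppose that no set of size at least $\delta n$ is $y$-sparse. Given a stable $k$-set $I$, start with $A=V(T)$ and $I_0=\emptyset$. While $|A|\ge\delta n$, let $v$ be the first vertex of maximum degree in $\Gamma|A$. Its degree exceeds $y|A|$. If $v\notin I$, delete $v$ from $A$. If $v\in I$, add $v$ to $I_0$ and delete $v$ and its neighbours from $A$.

At the end $I\subseteq I_0\cup A$ and $|A|<\delta n$, and $A$ is determined by $I_0$. Moreover $|I_0|\le1+y^{-1}\ln(1/\delta)\le k/2$. So there are at most
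$$\sum_{j\le k/2}n^j(\delta n)^{k-j}\le 2^k\delta^{k/2}n^k$$
stable $k$-sets. Comparing the two bounds gives $m^{1/2}\le2\cdot4^{1/k}\le4$, a contradiction.
\bbox

\subsection{Quoted results}

For nonempty finite sets of integers, $X<Y$ means $\max X<\min Y$. The first result is the finite form, obtained by compactness, of a theorem of Milliken \cite{milliken} and Taylor \cite{taylor}.

\begin{theorem}\label{mt}
For all positive integers $c,M$ there is $s$ with the following property. Whenever the triples $X<Y<Z$ of nonempty subsets of $[s]$ are coloured with $c$ colours, there are nonempty sets $E_1<\dots<E_M$ in $[s]$ such that all triples $X<Y<Z$ whose terms are unions of some of the $E_i$ have the same colour.
\end{theorem}

The other three results are used only in Section 4. The first is a consequence of the regularity lemma \cite{bcc} (see also the appendix of \cite{pairs}).

\begin{theorem}\label{start}
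For every tournament $H$, integer $p\ge 2$ and $\lambda>0$, there are $c_0>0$ and $n_0$ such that every $H$-free tournament with $n\ge n_0$ vertices has a $\lambda$-pure blockade of length $p$ and width at least $c_0n$.
\end{theorem}

The second is a case of the comb lemma of Chudnovsky, Scott, Seymour and Spirkl \cite{c5}, in the form used in \cite{nss7,nguyen}.

\begin{theorem}\label{comb}
Consider a bipartite graph with nonempty sides $A$ and $B$, in which every vertex of $B$ has a neighbour and every vertex of $A$ has at most $\Delta$ neighbours. If $|B|>400\Delta$, then for some $t\ge1$ there are distinct $x_1,\dots,x_t\in A$ and disjoint sets $Y_1,\dots,Y_t\subseteq B$, each of size at least $|B|/t^2$, such that $x_i$ is adjacent to every vertex of $Y_i$ and to no vertex of $Y_j$ for $j\ne i$.
\end{theorem}

A family of subsets of a finite set $W$ \textit{shatters} $Y\subseteq W$ if every subset of $Y$ is the intersection of $Y$ with a member of the family. The last result is Haussler's packing lemma \cite{haussler}.

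\begin{theorem}\label{packing}
Let $0<\delta\le1$. Suppose that a family of subsets of $W$ shatters no set of size greater than $D$, and that any two of its members differ in at least $\delta|W|$ elements. Then it has at most $e(D+1)(2e/\delta)^D$ members.
\end{theorem}

\section{Pure EH-property and the Erd\H{o}s-Hajnal Conjecture}

\subsection{Lifts}

Let $Q$ be a tournament. A \textit{lift} of $Q$ is a tournament with vertex set $\{z\}\cup(V(Q)\times\{0,1\})$ such that:
\begin{itemize}
\item[(L1)] if $p\ne q$ and $(i,j)\ne(1,1)$, then $(p,i)\to(q,j)$ if and only if $p\to q$ in $Q$;
\item[(L2)] the \textit{apex} $z$ is complete to one of the two layers $V(Q)\times\{0\}$ and $V(Q)\times\{1\}$, and complete from the other.
\end{itemize}
The edges inside the layer $V(Q)\times\{1\}$ are arbitrary, as are those between $(q,0)$ and $(q,1)$. A lift of $Q$ contains a lift of each subtournament of $Q$. For a family $\F$, let $\mathcal L(\F)$ be the family of all lifts of its members.

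\begin{theorem}\label{lifting}
Let $\C$ have the pure EH-property. If $\F$ is good for $\C$, then so is $\mathcal L(\F)$.
\end{theorem}

\Proof
Let $\C'$ be the class of $\mathcal L(\F)$-free members of $\C$. Let $\gamma$ be an exponent for the $\F$-free members of $\C$, and let $\sigma$ be as in \ref{long}. Fix an integer $b\ge2+1/\gamma$, and put $a=(b+1)\sigma$.

\medskip
\noindent(1) \textit{Let $T\in\C'$ and $y\in(0,\frac12]$, and let $P\subseteq V(T)$ with $|P|\ge y^{-a}$. Then there is $B\subseteq P$ with $|B|\ge y^a|P|$ such that either $B$ is $y$-sparse, or at most $y|T|$ vertices of $T$ are mixed on $B$.}
\medskip

Put $k=\lceil y^{-b}\rceil$, so that $k^{\sigma}\le y^{-a}$. By \ref{long}, $P$ contains a strongly $\frac1{4k}$-pure blockade $(B_1,\dots,B_k)$ of width at least $w=\lceil y^a|P|\rceil$. If every vertex of $T$ is mixed on at most $yk$ blocks, then by averaging some block satisfies the second alternative.

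So suppose that a vertex $z$ is mixed on more than $yk$ blocks. There is a set $I$ of at least $yk/2\ge y^{2-b}$ of their indices such that either at least half of $B_i$ consists of out-neighbours of $z$ for every $i\in I$, or at least half of $B_i$ consists of in-neighbours of $z$ for every $i\in I$. Call this part of $B_i$ the \textit{major} part.

For each $i\in I$ choose $u_i^1\in B_i$ outside the major part. This is possible because $z$ is mixed on $B_i$. Next choose vertices $u_i^0$ in the major parts, one at a time, so that no exceptional edge joins $u_i^0$ to any $u_j^1$ or to any previously chosen $u^0_j$. This rules out at most $2(k-1)|B_i|/(4k)<|B_i|/2$ vertices of $B_i$, so the choice can be made.

Let $\Pi$ be the pattern restricted to $I$. The vertices $u_i^0$ induce a copy of $\Pi$, so $\Pi\in\C$. Together with $z$ and the vertices $u_i^1$ they induce a lift of $\Pi$, so $\Pi$ is $\F$-free. Hence $\Pi$ has a transitive set of size $\ell\ge|I|^{\gamma}\ge1/y$.

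Take a random $w$-subset of each of the corresponding $\ell$ blocks, and order their union block by block, following $\Pi$. The expected number of backward edges is at most
$$\frac{\ell w^2}{2}+\frac{\ell^2w^2}{8k}\le y(\ell w)^2 .$$
So some such union is $y$-sparse. This proves (1).

\medskip
Put $c=8a+2$ and $\tau=1/(6c)$. We claim that $\tr(T)\ge|T|^{\tau}$ for all $T\in\C'$. Let $T$ be a smallest counterexample, and let $n=|T|$. Then $n^{\tau}>\tr(T)\ge2$, so $n>8^{2c}$.

\medskip
\noindent(2) \textit{For no $k\ge2$ does $T$ have a blockade of length $k$ and width at least $n/k^{6c}$ in which each block is complete to all later blocks.}
\medskip

Otherwise the minimality of $T$ gives $\tr(T)\ge k(n/k^{6c})^{\tau}=n^{\tau}$. This proves (2).

Call an integer $m$ \textit{attained} if $T$ has an $m^{-4}$-sparse set of size at least $n/m^c$.

\medskip
\noindent(3) \textit{The integer $8$ is attained.}
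\medskip

Apply (1) with $y=8^{-4}$ to a set $P$ of size $\lceil n/8\rceil$. We obtain $B\subseteq P$ with $|B|\ge n/8^{4a+1}\ge n/8^c$. If $B$ is $y$-sparse, we are done. Otherwise at least $n/2$ vertices outside $P$ are not mixed on $B$. Then some set of size at least $n/4$ is complete to $B$ or complete from $B$, contrary to (2) with $k=2$. This proves (3).

\medskip
\noindent(4) \textit{If $m\ge8$ is attained and $n\ge m^{2c}$, then $m^2$ is attained.}
\medskip

Take an $m^{-4}$-sparse set of size at least $n/m^c$, with the corresponding ordering. Deleting at most half of its vertices, we obtain a set $S$ of size $s\ge n/(2m^c)$ in which every vertex is incident with at most $8m^{-4}s$ backward edges. Let $P_1,\dots,P_m$ be disjoint intervals of $S$, listed in order, each of size at least $s/(2m)$.

Suppose that $m^2$ is not attained. We choose sets $B_i\subseteq P_i$ in turn, each of size at least $n/m^{2c}$ and complete from all the earlier ones, such that at most $m^{-8}s$ vertices of $S$ are mixed on $B_i$. Assume that $B_1,\dots,B_{i-1}$ have been chosen, and let $j<i$. A vertex of $P_i$ that is not complete from $B_j$ is either mixed on $B_j$, or is joined by a backward edge to every vertex of $B_j$. So there are at most $9m^{-4}s$ such vertices. Hence the set $P$ of vertices of $P_i$ that are complete from all the earlier sets satisfies
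$$|P|\ge\frac{s}{2m}-\frac{9s}{m^3}\ge\frac{s}{4m}\ge\frac{n}{m^{c+2}}\ge m^{8a}.$$
Apply (1) to $T|S$ and $P$ with $y=m^{-8}$. The resulting set has size at least $n/m^{c+2+8a}=n/m^{2c}$. It is not $m^{-8}$-sparse, because $m^2$ is not attained, so it can serve as $B_i$. Now $(B_1,\dots,B_m)$ contradicts (2). This proves (4).

\medskip
By (3) and (4), some $m\geq 8$ with $m^{2c}\le n<m^{4c}$ is attained. The corresponding set has size $s\ge m^c\ge m^4$, and its graph of backward edges has average degree at most $2m^{-4}s$. By Tur\'an's theorem,
$$\tr(T)\ge\frac{s}{1+2m^{-4}s}\ge \frac{m^4}{3}\ge m>n^{1/(4c)}\ge n^{\tau},$$
a contradiction.
\bbox

\subsection{Iterated lifts}

An $s$-\textit{fold lift} of $Q$ is the last term of a sequence $Q=L_0,L_1,\dots,L_s$ in which each $L_i$ is a lift of $L_{i-1}$. We will show that iterated lifts of a suitable $Q$ contain any given tournament. First we construct $Q$.

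\begin{theorem}\label{ramsey}
Let $F$ be good for a hereditary class $\C$, and let $t\ge1$. There is a tournament $Q_t$, good for $\C$, such that every graph $W$ with vertex set $V(Q_t)$ has either a clique of size $t$, or a stable set that induces a copy of $F$ in $Q_t$.
\end{theorem}

\Proof
Write $F[R]$ for the tournament obtained by substituting a copy of $R$ for every vertex of $F$. Let $Q_1$ have one vertex. Given $Q_t$, put $R_1=Q_t$ and $R_{j+1}=Q_t[R_j]$.

If $V(R_j)$ is covered by at most $j$ sets, then one of them contains a copy of $Q_t$. This follows by induction on $j$. For $j>1$, either the first set meets every substituted copy of $R_{j-1}$, or one of these copies is covered by the other sets.

Put $f=|F|$ and $Q_{t+1}=F[R_f]$. This tournament is good by \ref{subst}. Let $W$ be a graph on $V(Q_{t+1})$. If the $W$-neighbourhood of some vertex contains a copy of $Q_t$, we are done by induction. Otherwise no copy of $R_f$ is covered by fewer than $f$ such neighbourhoods. We can then greedily choose one vertex from each of the $f$ substituted copies of $R_f$ so that the chosen vertices form a stable set of $W$. They induce $F$.
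\bbox

The following is the key step.

\begin{theorem}\label{iterated}
Let $H$ be a tournament with $h\ge2$ vertices, and let $v\in V(H)$. Let $Q$ be a tournament such that every graph on $V(Q)$ has either a clique of size $h$, or a stable set inducing a copy of $H\setminus v$ in $Q$. Then there is $s$ such that every $s$-fold lift of $Q$ contains $H$.
\end{theorem}

\Proof
Put $M=h+\binom h2$, and let $s$ be given by \ref{mt} for this $M$ and $2^{\binom{|Q|}{2}}$ colours. Let $Q=L_0,\dots,L_s$ be a sequence of lifts, and let $z_i$ be the apex of $L_i$. By (L1) we may identify each vertex $u$ of $L_{i-1}$ with $(u,0)$, and so regard $L_{i-1}$ as a subtournament of $L_i$.

For $q\in V(Q)$ and $I\subseteq[s]$, define a vertex $q_I$ as follows. Let $q_{\emptyset}=q$. If $i=\max I$, let $q_I$ be the vertex $(q_{I\setminus\{i\}},1)$ of $L_i$. These vertices are distinct from each other and from all the $z_i$. We record two facts.

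\begin{itemize}
\item[(A)] Let $p\ne q$ and $I,I'\subseteq[s]$. The direction of the edge between $p_I$ and $q_{I'}$ does not change if we delete from $I$ and $I'$ all elements greater than $\max(I\cap I')$. If $I\cap I'=\emptyset$, it is the direction of the edge between $p$ and $q$.
\item[(B)] For fixed $i$, the direction of the edge between $z_i$ and $q_I$ depends only on whether $i\in I$, and it is opposite in the two cases.
\end{itemize}

For (A), if the largest element $j$ of $I\cup I'$ belongs to only one of the two sets, then (L1) for $L_j$ allows us to delete it, and we repeat. For (B), in the same way we may delete from $I$ all elements greater than $i$, and then apply (L2) for $L_i$.

Fix a linear order $<$ on $V(Q)$. Colour a triple $X<Y<Z$ of nonempty subsets of $[s]$ by the following graph on $V(Q)$: two vertices $p<q$ are adjacent if the edge between $p_{X\cup Z}$ and $q_{Y\cup Z}$ has the opposite direction to the edge between $p$ and $q$. By \ref{mt} there are $E_1<\dots<E_M$ such that all triples $X<Y<Z$ of unions of these sets are coloured by the same graph $W$. There are two cases.

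\medskip
\noindent\textit{Case 1: $W$ has a stable set $q^1<\dots<q^{h-1}$ inducing a copy of $H\setminus v$.}
\medskip

Fix $i\in E_h$. By (B), for each $j<h$ we can choose $I_j\in\{E_j,\,E_j\cup E_h\}$ so that the edge between $z_i$ and $q^j_{I_j}$ has the same direction as the edge of $H$ between $v$ and the vertex corresponding to $q^j$.

Let $j<l<h$. If $I_j$ and $I_l$ are disjoint, then by (A) the edge between $q^j_{I_j}$ and $q^l_{I_l}$ has the same direction as the edge between $q^j$ and $q^l$. If they both include $E_h$, the same is true, because the triple $E_j<E_l<E_h$ has colour $W$ and $q^j,q^l$ are nonadjacent in $W$. So $z_i$ and the vertices $q^j_{I_j}$ induce $H$.

\medskip
\noindent\textit{Case 2: $W$ has a clique $q^1<\dots<q^h$.}
\medskip

Let $V(H)=[h]$. Rename $E_1,\dots,E_M$, in order, as
$$E_{11}\ <\ E_{22}<E_{12}\ <\ E_{33}<E_{13}<E_{23}\ <\ \cdots\ <\ E_{hh}<E_{1h}<\dots<E_{h-1,h}.$$
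We say that $E_{jl}$ belongs to \textit{stage} $l$. Call a pair $j<l$ \textit{wrong} if the edge of $Q$ between $q^j$ and $q^l$ has the opposite direction to the edge of $H$ between $j$ and $l$. For $j\in[h]$, let $I_j$ be the union of $E_{jj}$ and the sets indexed by the wrong pairs that contain $j$. We claim that $j\mapsto q^j_{I_j}$ is an embedding of $H$.

Let $j<l$. If this pair is not wrong, then $I_j\cap I_l=\emptyset$, and by (A) the edge has the required direction. Suppose that it is wrong. Then $I_j\cap I_l$ is the set $Z=E_{jl}$. Let $X$ and $Y$ be the parts of $I_j$ and $I_l$ that lie below $Z$. The set $X$ includes $E_{jj}$ and lies in the stages before $l$. The set $Y$ includes $E_{ll}$ and lies in stage $l$. Hence $X<Y<Z$, and this triple has colour $W$.

By (A), the edge between $q^j_{I_j}$ and $q^l_{I_l}$ has the same direction as the edge between $q^j_{X\cup Z}$ and $q^l_{Y\cup Z}$. Since $q^j$ and $q^l$ are adjacent in $W$, this is opposite to the direction in $Q$, as required.
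\bbox

\subsection{Pure EH-property is equivalent to EH-property}

\noindent{\bf Proof of \ref{main}.}\ \
Let $\C$ have the pure EH-property. We show by induction on $|H|$ that every tournament $H$ is good for $\C$. This is trivial if $|H|=1$. Otherwise let $v\in V(H)$, so that $H\setminus v$ is good. By \ref{ramsey} there is a good tournament $Q$ satisfying the hypothesis of \ref{iterated}. Let $s$ be as in \ref{iterated}. By $s$ applications of \ref{lifting}, the family of all $s$-fold lifts of $Q$ is good. Every member of this family contains $H$, so $H$ is good.

It remains to find a tournament $H\notin\C$, for then every member of $\C$ is $H$-free. A large random tournament will do. By Chernoff's inequality and a union bound over at most $3^n$ pairs of sets, with high probability a random $n$-vertex tournament has no disjoint sets $A,B$ of size at least $n/4^{\beta}$ with $d(A,B)\ge\frac34$. It therefore fails the defining condition for $\lambda=\frac14$.

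Conversely, let $\C$ have the EH-property. Let $a$ be given by \ref{container} for $\C$, and put $\beta=18a+2$. Given $\lambda$ and $T\in\C$, put $k=\lfloor1/\lambda\rfloor$, so that $\lambda\ge k^{-2}$. By (O2) we may assume that $|T|>k^{\beta}$. By \ref{container} with $y=k^{-6}$, there is a $y$-sparse set of size at least $|T|/k^{18a}$. Since $4k^2y\le\lambda$, (O1) gives the required blockade.
\bbox

\section{Applications}

\subsection{Gluing a two-colourable tournament at a vertex}

By \ref{main}, to prove \ref{glue} we need only find pure blockades. Enlarging $K$ if necessary, we may assume that $U$ and $U'$ are both nonempty. We begin with one lemma about $J$ and one about $K$.

Call a pair $(S,X)$ of disjoint vertex sets \textit{rooted} if $X\ne\emptyset$ and, for every $x\in X$, the set $S\cup\{x\}$ induces a copy of $J$ in which $x$ plays the role of $r$.

\begin{theorem}\label{rooted}
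There is an integer $b\ge 1$ such that for every $y\in(0,\frac12]$, every nonempty tournament $T$ has either a $y$-sparse set of size at least $y^b|T|$, or a rooted pair $(S,X)$ with $|X|\ge y^b|T|$.
\end{theorem}

\Proof
Let $f=|J|$ and $n=|T|$. Take $a$ and $m=\lceil y^{-a}\rceil\le y^{-a-1}$ from \ref{container} for the class of $J$-free tournaments, and put $b=(a+1)(f+3)$. If $n<m$, a single vertex is a large enough $y$-sparse set. If $n\geq m$ and at least half of the $m$-sets are $J$-free, apply \ref{container}. Otherwise, by (O3), there are at least $\frac12(n/m)^f$ copies of $J$. So some embedding of $J\setminus r$ extends to an embedding of $J$ in at least $n/(2m^f)\ge y^bn$ ways.
\bbox

The next lemma rests on the link between two-colourable tournaments and VC-dimension used in \cite{nss6}. The second half of its proof is the partition argument of Lov\'asz and Szegedy \cite{ls} (see also \cite{fps}).

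\begin{theorem}\label{teeth}
There is an integer $D\ge1$ with the following property. Let $(Y_1,\dots,Y_t)$ be a blockade in a tournament, where $t\ge 36$ and all blocks have size $w$. Suppose that for no $i$ is there a copy of $K$ with $U$ inside $Y_i$ and $U'$ inside the union of the other blocks. Then there are sets $C_i\subseteq Y_i$ of size at least $w/t^{25D+2}$ such that $(C_1,\dots,C_t)$ is $t^{-20}$-pure.
\end{theorem}

\Proof
Put $N=2^{|U|}$, $M=|U'|2^N$ and $D=2^M$. Recall that every tournament on $2^p$ vertices has a transitive set of size $p$. Let $W_i=\bigcup_{j\ne i}Y_j$, and let $\mathcal S_i$ be the family of out-neighbourhoods in $W_i$ of the vertices of $Y_i$.

We claim that $\mathcal S_i$ shatters no set of size $D$. If it does, then it shatters a transitive set of size $M$. Cut this set, in its transitive order, into $|U'|$ intervals of size $2^N$, and label the vertices of each interval by the subsets of $[N]$. There are vertices $u_1,\dots,u_N\in Y_i$ such that $u_p$ is adjacent to exactly those labelled vertices whose label contains $p$. They are distinct, so some $|U|$ of them form a transitive set, which we use as $U$. Each interval contains a vertex with any prescribed adjacency to this set. For each $j$, we choose the $j$th vertex of $U'$ from the $j$th interval accordingly. This gives a forbidden copy of $K$, and proves the claim.

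Put $\delta=t^{-24}$. Take a maximal subfamily of $\mathcal S_i$ whose members pairwise differ in at least $\delta|W_i|$ elements. By \ref{packing} it has at most $e(D+1)(2e/\delta)^D\le t^{25D}$ members. Assigning each vertex of $Y_i$ to a nearest member, we partition $Y_i$ into at most $t^{25D}$ classes. The out-neighbourhoods of two vertices of the same class differ in at most $2\delta tw$ vertices of $W_i$.

Independently for each $i$, choose a class $C_i$ with probability $|C_i|/w$. Fix $i\ne j$, put $\rho=d(C_i,C_j)$, and choose $u,u'\in C_i$ and $v,v'\in C_j$ uniformly and independently. Then $v$ is uniform in $Y_j$ and independent of $(u,u')$. So the edges $uv$ and $u'v$ have different directions with probability at most $2\delta t$. The same holds for $u'v$ and $u'v'$. Hence
$$\mathbb E\min(\rho,1-\rho)\le\mathbb E\,2\rho(1-\rho)\le4\delta t .$$
By Markov's inequality, with probability at least $\frac34$ the sum of $\min(\rho,1-\rho)$ over all unordered pairs is at most $8\delta t^3\le t^{-20}$. Also, each $C_i$ has size less than $w/(4t^{25D+1})$ with probability at most $1/(4t)$. So some choice has both required properties.
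\bbox

We now find the blockades. The use of combs follows \cite{nss7}, but here we improve a pure blockade at each step, rather than a sparse set.

\medskip
\noindent{\bf Proof of \ref{glue}.}\ \
We show that the class of $H$-free tournaments has the pure EH-property. Let $f=|J|$ and $m_0=36f$, and take $b$ and $D$ from \ref{rooted} and \ref{teeth}. Take $c_0$ and $n_0$ from \ref{start} for blockades of length $m_0$ that are $m_0^{-20}$-pure. Choose integers $c$ and $\beta$ such that
$$c\ge\max(46b+5,\,50D+10),\qquad m_0^{-c}\le c_0,\qquad \beta\ge c(4+\log_2m_0),\qquad 2^{\beta}\ge n_0 .$$

Let $\lambda\in(0,\frac12]$ and $k=\lfloor1/\lambda\rfloor$. Let $T$ be $H$-free with $n\ge 2$ vertices, and suppose that $T$ has no blockade as in the definition of the pure EH-property. By (O2), $n>k^{\beta}$. Call an integer $m\ge m_0$ \textit{attained} if $T$ has an $m^{-20}$-pure blockade of length $m$ and width at least $n/m^c$. Thus $m_0$ is attained. We will prove:

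\medskip
\noindent$(*)$ \textit{If $m\le k$ is attained, then so is some $m'$ with $m<m'\le k^4$.}
\medskip

This suffices. By $(*)$, some $m$ with $k<m\le\max(m_0,k^4)$ is attained. Any $k$ blocks of the corresponding blockade form a $\lambda$-pure blockade of width at least $n/m^c\ge n/k^{\beta}$, a contradiction.

To prove $(*)$, let $m\le k$ be attained. Note that $n>m^{2c}$ and $m^2\le k^4$, so we may assume that $m^2$ is not attained. By \ref{clean} there is a strongly $m^{-18}$-pure blockade $(B_1,\dots,B_m)$ of width at least $n/m^{c+1}$. Below, $i\to j$ refers to its pattern.

\medskip
\noindent\textit{Step 1: a rooted pair in each block.}
Put $y=m^{-46}$. There is no $y$-sparse set of size at least $n/m^{c+2+46b}$. Indeed, by (O1) such a set would contain an $m^{-40}$-pure blockade of length $m^2$ and width at least $n/m^{c+5+46b}\ge n/m^{2c}$, and $m^2$ would be attained.

Apply \ref{rooted} repeatedly to the part of $B_i$ not yet covered. We obtain rooted pairs $(S,X)$ inside $B_i$ whose sets $X$ are disjoint, cover at least half of $B_i$, and have size at least $n/m^{c+2+46b}$.

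Independently for each $i$, choose one of these pairs $(S_i,X_i)$ with probability proportional to $|X_i|$. For a fixed set $N\subseteq B_j$, the expectation of $|N\cap X_j|/|X_j|$ is at most $2|N|/|B_j|$. For $i\to j$, let $\rho_{ij}$ be the sum of $d(X_j,X_i)$ and the proportion of vertices of $X_j$ that have an out-neighbour in $S_i$. Every vertex of $B_i$ has at most $m^{-18}|B_j|$ in-neighbours in $B_j$, so $\mathbb E\rho_{ij}\le2fm^{-18}$. Summing over all pairs, we can fix a choice in which $\rho_{ij}\le m^{-15}$ whenever $i\to j$.

\medskip
\noindent\textit{Step 2: some pair has many heavy vertices.}
For $i\to j$ define:
\begin{itemize}
\item $X_{ij}$, the set of vertices of $X_i$ with at most $m^{-13}|X_j|$ in-neighbours in $X_j$;
\item $Z_{ij}$, the set of vertices of $X_j$ that are complete from $S_i$.
\end{itemize}
Then $|X_i\setminus X_{ij}|\le m^{-2}|X_i|$ and $|X_j\setminus Z_{ij}|\le m^{-15}|X_j|$. A vertex of $Z_{ij}$ is \textit{heavy} for this pair if it has at least $\frac{\lambda}{2}|X_{ij}|$ out-neighbours in $X_{ij}$.

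Suppose that every pair $i\to j$ has at most $m^{-2}|X_j|$ heavy vertices. For each pair, delete the heavy vertices and the sets $X_i\setminus X_{ij}$ and $X_j\setminus Z_{ij}$. Each $X_i$ loses a proportion at most $2/m$ of its vertices, so what remains is a set $X_i'$ with $|X_i'|\ge|X_i|/2\geq n/m^{2c}$. If $i\to j$, every vertex of $X_j'$ has at most $\lambda|X_i'|$ out-neighbours in $X_i'$. So $(X_1',\dots,X_m')$ is $\lambda$-pure, has length $m\le1/\lambda$, and has width at least $n/m^{\beta}$, a contradiction.

Fix, then, a pair $i\to j$ with more than $m^{-2}|X_j|$ heavy vertices.

\medskip
\noindent\textit{Step 3: a comb.}
Sample $\lceil2/\lambda\rceil$ vertices of $X_{ij}$ independently and uniformly. Each heavy vertex has an out-neighbour in the sample with probability at least $1-1/e$. So there are a set $A\subseteq X_{ij}$ with $|A|\le\lceil2/\lambda\rceil\le k^4$, and a set $B\subseteq Z_{ij}$ with $|B|\ge m^{-3}|X_j|$, such that every vertex of $B$ has an out-neighbour in $A$.

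Apply \ref{comb} to the bipartite graph of edges from $B$ to $A$, with $\Delta=m^{-13}|X_j|$. Here $|B|/\Delta\ge m^{10}>400$. We obtain $x_1,\dots,x_t\in A$ and disjoint sets $Y_1,\dots,Y_t\subseteq B$, which we may take to have the same size $w\ge|B|/t^2$. Each $x_p$ is complete from $Y_p$ and complete to all the other sets $Y_q$. Since $w\le\Delta$, we have $t\ge m^5$. Also $t\le|A|\le k^4$, and
$$w\ge\frac{|X_j|}{m^3t^2}\ge\frac{n}{m^{2c}t^3}\ge\frac{n}{t^{c/2+3}} .$$

Suppose that there is a copy of $K$ with $U$ inside some $Y_p$ and $U'$ inside the union of the other sets $Y_q$. The set $S_i\cup\{x_p\}$ induces $J$ with $x_p$ in the role of $r$, and $S_i$ is complete to $B$. Together with the copy of $K$ it therefore induces $H$, which is impossible.

So \ref{teeth} applies. It gives a $t^{-20}$-pure blockade of length $t$ and width at least $n/t^{c/2+25D+5}\ge n/t^c$. Thus $t$ is attained, which proves $(*)$. By \ref{main}, $H$ has the EH-property.
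\bbox

\subsection{New prime tournaments}

Let $\mathcal N$ be the smallest hereditary class that contains all two-colourable tournaments and is closed under substitution and under adding a vertex of in-degree or out-degree at most one. It contains everything obtainable by combining the results on tournaments that we quoted from \cite{aps,nss4,nss6}.

Every prime member of $\mathcal N$ is two-colourable or has a vertex of in-degree or out-degree at most one. This follows by induction on the construction, since a prime subtournament of a substitution is isomorphic to a subtournament of one of the two factors.

\begin{theorem}\label{new}
Let $J$ be a tournament with the EH-property and with $p\geq 1$ vertices. Then $J$ is a subtournament of a prime tournament $H$ with $7p$ vertices that has the EH-property, and in which all in-degrees and out-degrees are at least two. If $J$ is not two-colourable, then $H\notin\mathcal N$.
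\end{theorem}

\Proof
Let $K$ be the tournament $H_D$ of \cite{chor}. Its vertices are $1,\dots,6$, and their out-neighbourhoods are, in this order,
$$\{2,3,5\},\quad\{3,4,6\},\quad\{4,5\},\quad\{1,5,6\},\quad\{2,6\},\quad\{1,3\}.$$
The sets $U=\{1,2,3\}$ and $U'=\{4,5,6\}$ are transitive. The following can be read off from the list:
\begin{itemize}
\item all in-degrees and out-degrees are $2$ or $3$;
\item at least two vertices are mixed on each pair of vertices;
\item no vertex $u$ has in-neighbourhood $U\setminus\{u\}$.
\end{itemize}
By the second fact, a homogeneous set with at least two vertices has at least four. By the first, no vertex lies outside such a set. So $K$ is prime.

Let $r_1\to r_2\to\dots\to r_p$ be a Hamiltonian path of $J$. For $i=1,\dots,p$ in turn, glue a new copy $(K_i,U_i)$ of $(K,U)$ at $r_i$ to the tournament built so far. The resulting tournament $H$ has the EH-property by \ref{glue}, and it satisfies the degree condition.

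Let $M$ be a homogeneous set of $H$ with $|M|\ge2$. Suppose that $M$ contains a vertex $u$ of $K_i$ and a vertex $w$ outside $K_i$. Then some vertex of $K_i\setminus u$ is mixed on $\{u,w\}$. This follows from the first fact if $w\ne r_i$, and from the third if $w=r_i$. Hence, if $M$ meets $K_i$, it contains two vertices of $K_i$. It then includes $V(K_i)$, as $K$ is prime, and so it contains $r_i$.

If $M$ contains $r_i$ and $r_j$ with $i\neq j$, then it includes $U_i$ and $U_j$, whose vertices are mixed on $\{r_i,r_j\}$. It follows that $M$ includes $V(K_i)\cup\{r_i\}$ for some $i$. If $i>1$, the vertices of $K_{i-1}$ are mixed on this set, so $M$ includes $V(K_{i-1})\cup\{r_{i-1}\}$. If $i<p$, then $r_{i+1}$ is mixed on this set, so $M$ includes $V(K_{i+1})\cup\{r_{i+1}\}$. Thus $M=V(H)$, and $H$ is prime. The last assertion follows from the description of the prime members of $\mathcal N$.
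\bbox

For instance, substitute cyclic triangles for two vertices of a cyclic triangle. The result is not two-colourable, since each of the two triangles uses both colours and the remaining vertex then completes a monochromatic cyclic triangle. We may take for $J$ any tournament that contains this one and is built from cyclic triangles by substitution. This gives infinitely many prime tournaments outside $\mathcal N$ that satisfy the Conjecture.

\subsection{Undirected graphs}

\begin{theorem}\label{graphs}
Let $\mathcal G$ be a class of graphs closed under taking induced subgraphs, and let $p\ge1$ be an integer. Suppose that for every $\epsilon\in(0,\frac12]$, every $G\in\mathcal G$ with $|G|>\epsilon^{-p}$ has at least $1/\epsilon$ disjoint sets of vertices, each of size at least $\epsilon^p|G|$, such that the edge density between any two of them is at most $\epsilon$ or at least $1-\epsilon$. Then there is $\gamma>0$ such that every $G\in\mathcal G$ has a clique or a stable set of size at least $|G|^{\gamma}$.
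\end{theorem}

\Proof
Let $\C$ be the class of tournaments that have an ordering whose graph of backward edges is isomorphic to a member of $\mathcal G$. This class is hereditary. We verify the pure EH-property with $\beta=4p+1$.

Let $T\in\C$, with such an ordering and graph $G$. Given $\lambda$, put $k=\lfloor1/\lambda\rfloor$ and $\epsilon=k^{-4}\le\lambda/k^2$. By (O2) we may assume that $|T|>k^{\beta}$. Take $k$ sets $B_1,\dots,B_k$ given by the hypothesis.

Scan the ordering from the left until the scanned interval first contains at least $|B_i|/k$ vertices of some unused set $B_i$. Let $B_i'$ be the part of $B_i$ in this interval, mark $B_i$ as used, and start a new interval. In each round, every other unused set $B_j$ loses fewer than $|B_j|/k$ vertices, so all $k$ rounds can be completed. The sets $B_i'$ lie in disjoint intervals, and the edge density of $G$ between any two of them is within $\epsilon k^2\le\lambda$ of $0$ or $1$. They therefore form a $\lambda$-pure blockade in $T$, of width at least $|T|/k^{\beta}$.

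By \ref{main}, $\C$ has the EH-property. Every $G\in\mathcal G$ is the graph of backward edges of some $T\in\C$. As in the proof of \ref{container}, $G$ has a clique or a stable set of size at least $\sqrt{\tr(T)}$.
\bbox

In the terminology of \cite{nguyen}, this shows that every pure graph has the Erd\H{o}s-Hajnal property.

\section{Conclusions}

By \ref{main}, Conjecture \ref{conj} is equivalent to the statement that for every $H$, the class of $H$-free tournaments has the pure EH-property. To settle a given case it is therefore enough to find large sets between which the edges are almost uniformly directed. No control of the pattern is needed, and no further hypothesis on $H$.

We have not proved the Conjecture, because we cannot find such sets for an arbitrary $H$. In the proof of \ref{glue} they come from \ref{teeth}, where it is essential that both $U$ and $U'$ are transitive. In particular, our results do not decide whether the Paley tournament on seven vertices has the EH-property. The exponents that we obtain are also extremely small, since \ref{lifting} is applied once for each of the $s$ coordinates required by the Milliken-Taylor theorem. It would be interesting to know whether \ref{iterated} has a proof with reasonable bounds.

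\end{document}
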